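\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\TR}{\mathbf{Tr}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\nn}[1]{\|#1\|_\omega}
\numberwithin{equation}{section}

\begin{document}
\begin{titlepage}
\begin{center}
{\large\bf Factorization of the Effective Action in the IIB Matrix Model\\
beyond Perturbation Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10mm}
\begin{abstract}\noindent
In the derivative interpretation of the IIB matrix model, Feynman diagrams suggest that the
effective action is a sum of products of local actions,
$\sum c_is_i+\sum c_{ij}s_is_j+\cdots$.
We prove this for the exact fluctuation integral of the Euclidean model, including the ghost
determinant and the complex Pfaffian.
The background is any closed spin manifold, represented by $N\times N$ matrices with a cutoff
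length $\ell$. We introduce an infrared cutoff and take the 't~Hooft coupling below a threshold
that is independent of $N$, $\ell$ and the manifold.
The coefficients are finite and universal, the sum over the number of factors converges at each
order in $\ell$, and the remainder can be made smaller than any power of $\ell$.
In particular, non-perturbative fluctuations do not distinguish a connected covering space
from a multiverse made of copies of its base, to any order in $\ell$.
\end{abstract}
\end{titlepage}

\section{Introduction}
The IIB matrix model \cite{IKKT} is a proposal for defining string theory without perturbation
theory. In the derivative interpretation of Hanada, Kawai and Kimura \cite{HKK}, its matrices
are covariant derivatives on a curved manifold, and diffeomorphisms are among the unitary
transformations. A recent discussion of gravity in this picture is \cite{HKS}.

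Asano, Kawai and Tsuchiya \cite{AKT} found that integrating out the fluctuations around such a
background gives a multi-local action,
\begin{align}
\Gamma=\sum_ic_is_i+\sum_{i,j}c_{ij}s_is_j+\sum_{i,j,k}c_{ijk}s_is_js_k+\cdots,\qquad
s_i=\int d^Dx\sqrt g\,O_i(x),
\label{multi}
\end{align}
where the $O_i$ are local scalars. This is the form that Coleman obtained from wormholes
\cite{Coleman}, and it underlies proposed solutions of the naturalness problem \cite{KO,HaKK}.
The derivation in \cite{AKT}, reviewed in \cite{Kawana}, is an expansion in Feynman diagrams
around flat space in which each index loop supplies one factor $s_i$. Its coefficients contain
divergent factors such as $\delta(0)$. Since then, one-loop masses have been computed
\cite{Sakai}, and the regularization of the background by finite matrices, begun in
\cite{Hanada}, has been developed for K\"ahler manifolds \cite{HMT,HST}. To our knowledge,
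(\ref{multi}) has not been established for the matrix integral itself, which has no index loops
to count. Unitary invariance is not enough: it allows traces of very long products of matrices,
and these can wind around the manifold.

In this paper we prove (\ref{multi}) for the exact integral over the bosonic, fermionic and
ghost fluctuations, with no restriction on their size. The result is the theorem in section
\ref{sec:bfm}. It holds on every closed spin manifold, connected or not, with finite coefficients
and with a bound on the remainder. It has three restrictions. The signature is Euclidean, the
propagators have an infrared cutoff $m$, which may be any fixed fraction of the ultraviolet
cutoff, and the 't~Hooft coupling is below a threshold depending only on $m$.

The main obstacle is the phase of the Pfaffian, whose fluctuations prevent a direct use of
probabilistic estimates. We deform the contour so that the integrand becomes a constant times
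a Gaussian, up to an exponentially small error. The constant is a convergent series in traces of
the background, in which long products are exponentially suppressed.
The deformation is a trivializing flow in the sense of L\"uscher \cite{Luscher}. Complex flows of
this kind were proposed for the sign problem by Lawrence and Yamauchi \cite{LY}. For positive
multi-matrix measures, transport maps and weighted norms on non-commutative series were developed
in \cite{GS,FG,JNP}, and expansions of the free energy in \cite{GMS,PS}. Complex one-matrix
potentials are treated in \cite{GKL}. We borrow these ideas, but the results do not cover the
IIB weight, and we prove the estimates that we need.

The background matrices are constructed in section 2. In section 3 we define the effective
action, perform the integral and prove the factorization. Section 4 discusses consequences and
limitations. Appendix A shows that traces of the background are local, and appendix B gives
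an example.

\section{Derivative interpretation with finite matrices}
The Euclidean action is
\begin{align}
S=\frac N\lambda\Tr\Big(-\frac14[A_a,A_b]^2-\frac12\Psi^T\gamma_a[A_a,\Psi]\Big),
\qquad a,b=1,\dots,10,
\end{align}
where $\lambda=g^2N$ is the 't~Hooft coupling and the $\gamma_a$ are symmetric $16\times16$
matrices with $\gamma_a\gamma_b^\dagger+\gamma_b\gamma_a^\dagger=2\delta_{ab}$.
Repeated indices are summed. We write $\tr=N^{-1}\Tr$, and $\|\cdot\|$ and $\|\cdot\|_1$ are the
operator norm and the trace norm.

Let $\mathcal M$ be a closed Riemannian spin manifold of dimension $2\le D\le10$. Its principal
$Spin(D)$-bundle $E$ has dimension $q=D(D+1)/2$. The derivatives $\nabla_{(a)}$ of \cite{HKK} are
the standard horizontal vector fields on $E$. Together with the generators of $Spin(D)$, they form
a global frame $\nabla_\alpha$ $(\alpha=1,\dots,q)$ of divergence-free vector fields, and
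\begin{align}
[\nabla_\alpha,\nabla_\beta]=t_{\alpha\beta}^{\ \ \gamma}\nabla_\gamma ,
\label{structure}
\end{align}
where each $t_{\alpha\beta}^{\ \ \gamma}$ is a constant or a frame component of the Riemann tensor.
The operator $\Delta=-\nabla_\alpha\nabla_\alpha$ is elliptic on $E$. The relative normalization
of its horizontal and vertical parts sets our unit of length.

Fix a smooth function $0\le\chi\le1$ that equals $1$ near $0$, is positive on $[0,1)$ and
vanishes on $[1,\infty)$. For a cutoff length $\ell$, the background is $\Psi=0$ and
\begin{align}
A_a=\ell\,\chi(\ell^2\Delta)\,\big(i\nabla_{(a)}+B_a\big)\,\chi(\ell^2\Delta),
\label{bg}
\end{align}
with $\nabla_{(a)}=0$ for $a>D$. The overall factor $\ell$ means that matrices are measured in
units of the cutoff. The term $B_a$, which may vanish, describes gauge fields, torsion and higher
spin fields. It is the Hermitian part of a finite sum
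$\sum_kb_a^{\alpha_1\cdots\alpha_k}(i\ell\nabla_{\alpha_1})\cdots(i\ell\nabla_{\alpha_k})$, whose
coefficients are frame components of smooth tensor fields on $\mathcal M$. We fix the list of
these fields once and for all. No equation of motion is imposed.

The operators (\ref{bg}) act within the span of the eigenfunctions with $\ell^2\Delta<1$.
By Weyl's law its dimension $N_\ell$ satisfies
\begin{align}
N_\ell=\big(1+o(1)\big)\,\frac{|B^q|\,\mathrm{vol}(E)}{(2\pi\ell)^q}\qquad(\ell\to0),
\label{weyl}
\end{align}
where $|B^q|$ is the volume of the unit ball. For any $N\ge N_\ell$ we regard the $A_a$ as
$N\times N$ Hermitian matrices by adding zeros. Thus different manifolds can be compared in one
matrix model, and a disconnected manifold gives block diagonal matrices. Diffeomorphisms and local
Lorentz transformations act by unitary conjugation.

Put $F_{ab}=i[A_a,A_b]$. For small $\ell$,
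\begin{align}
\|A_a\|\le1,\qquad \|F_{ab}\|=O(\ell).
\label{almost}
\end{align}
The first bound follows from $\|A_a\|\le\max_x\sqrt x\,\chi(x)+O(\ell)$, and the second from the
fact that scalar symbols commute (appendix A).

\section{Effective action and its factorization}
We first state the result. We then reduce the exact integral to a series in traces of the
background, using only (\ref{almost}). The geometry enters in the last subsection.

\subsection{Background field method}
\label{sec:bfm}
Replace $A_a$ by $A_a+\phi_a$, and define the following operators on matrices:
\begin{align}
P_a=\ad A_a,\qquad \Box=P_aP_a,\qquad C=(m^2+\Box)^{-1},\qquad \mathcal D=\gamma_aP_a .
\end{align}
Here $m>0$ is the infrared cutoff in units of $1/\ell$. We have $0\le\Box\le40$ and
$\mathcal D\mathcal D^\dagger=\Box+\Sigma$, where
$\Sigma=-\frac i2\gamma_a\gamma_b^\dagger\,\ad F_{ab}$.
The field strength becomes $F_{ab}+L_{ab}+H_{ab}$, with
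\begin{align}
L_{ab}(\phi)=i[A_a,\phi_b]-i[A_b,\phi_a],\qquad H_{ab}(\phi)=i[\phi_a,\phi_b].
\end{align}
As in \cite{AKT}, we drop the term linear in $\phi$. We add the Feynman gauge term
$\frac12(iP_a\phi_a)^2$ and the mass term $\frac12m^2\phi_a\phi_a$. By the identity
\begin{align}
\tr\Big(\frac14L_{ab}L_{ab}+\frac12(iP_a\phi_a)^2\Big)
=\frac12\tr\big(\phi_a\Box\phi_a+F_{ab}H_{ab}\big),
\label{gf}
\end{align}
the bosonic action is
$S[A]+\frac{N^2}{2\lambda}\tr\phi_aC^{-1}\phi_a+N^2W$, where
\begin{align}
W(\phi)=\frac1\lambda\tr\Big(F_{ab}H_{ab}+\frac12L_{ab}H_{ab}+\frac14H_{ab}H_{ab}\Big).
\label{W}
\end{align}
The ghost propagator is $C$, and the fermion propagator is
$\mathcal D^\dagger(m^2+\mathcal D\mathcal D^\dagger)^{-1}$, which is antisymmetric and reduces to
$\mathcal D^{-1}$ at $m=0$. Set
\begin{align}
\mathcal K_{gh}=CP_a\,\ad\phi_a,\qquad
\mathcal K_F=\mathcal D^\dagger(1+C\Sigma)^{-1}C\,\gamma_a\,\ad\phi_a .
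\label{K}
\end{align}
The Grassmann integrals give $\det(1+\mathcal K_{gh})$ and the Pfaffian $\mathcal P(\phi)$, the
complex polynomial with $\mathcal P^2=\det(1+\mathcal K_F)$ and $\mathcal P(0)=1$.
The free determinants combine into
$\det(m^2+\mathcal D\mathcal D^\dagger)^{1/4}(\det C)^{5-1}=\det(1+C\Sigma)^{1/4}$.
This is the one-loop factor; the $\phi$-independent phase of $\mathrm{Pf}\,\mathcal D$ is not
included in it.

Finally put $\phi_a=\sqrt\lambda\,C^{1/2}X_a$, and let $\langle\cdot\rangle$ be the average over
Hermitian $X_a$ with the normalized weight $e^{-N^2X\cdot X/2}$, where $X\cdot X'=\tr X_aX'_a$.
The effective action is defined by the finite-dimensional integral
\begin{align}
Z[A]&=e^{-S[A]}\det(1+C\Sigma)^{1/4}\,\langle\mathcal I\rangle,\qquad
\mathcal I(X)=e^{-N^2W}\det(1+\mathcal K_{gh})\,\mathcal P,\label{Z}\\
\Gamma&=-\log\big(Z[A]/Z[0]\big).
\end{align}

By a local action we mean the integral over $\mathcal M$ of a scalar polynomial in the Riemann
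tensor, the fields in $B_a$ and their covariant derivatives. In section \ref{sec:fact} we
construct a list of local actions $s_i$ with integer orders $d_i$. The volume $s_0$ has order
$0$, all the others have positive order, and there are finitely many of each order. The same
functional may be listed at several orders.

\medskip\noindent
{\bf Theorem.} {\it For every $m>0$ there is $\lambda_0>0$ such that the following holds for
$0<\lambda\le\lambda_0$. For every background (\ref{bg}), every $J\ge1$, all sufficiently small
$\ell$ and all $N\ge N_\ell$, we have $Z[A]\neq0$, and a branch of $\Gamma$ satisfies
\begin{align}
\Gamma=N^2\sum_{r\ge1}\ \sum_{d_{i_1}+\cdots+d_{i_r}<J}c_{i_1\cdots i_r}
\prod_{k=1}^r\frac{\ell^{d_{i_k}}s_{i_k}}{N\ell^q}+O(N^2\ell^J).
\label{main}
\end{align}
The sum converges absolutely, and the constant in the remainder is independent of $N$ and $\ell$.
The coefficients $c_{i_1\cdots i_r}$ do not depend on $\mathcal M$, on the values of the fields,
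on $\ell$ or on $J$. Each of them is bounded uniformly in $N$.}
\medskip

If $N$ is at most a fixed power of $1/\ell$, the remainder is as small a power of $\ell$ as we
wish. Then (\ref{main}) determines $e^{-\Gamma}$ itself with vanishing relative error.

\subsection{Small and large fluctuations}
\label{sec:small}
In this subsection and the next, the $A_a$ are any Hermitian matrices with $\|A_a\|\le1$ and
$\|F_{ab}\|\le\epsilon$, and $\lambda\le\epsilon^2$. The number $\epsilon$ is chosen last, and
$c$ denotes constants that depend only on $m$.

We express everything in terms of the {\it background letters}
\begin{align}
A_a,\qquad F_{ab}/\epsilon,\qquad
U_a^\pm=\frac{1\pm i\eta A_a-\frac12\eta^2A_a^2}{1+\eta^4},
\label{letters}
\end{align}
with $\eta>0$ to be fixed. Each has norm at most $1$, because
$|1+i\eta x-\frac12\eta^2x^2|^2=1+\frac14\eta^4x^4$.
A {\it multiplier} is a formal series $\sum c_{uv}\,u\otimes v$ over words $u,v$ in these letters,
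acting as $Y\mapsto\sum c_{uv}uYv$. Its coefficients may be spinor matrices. For $\theta\ge1$ its
norm is $\sum\|c_{uv}\|\theta^{|u|+|v|}$, where $|u|$ is the length of $u$. This norm is
submultiplicative, and it bounds the action on matrices in the operator, Hilbert--Schmidt and
trace norms.

The propagator is a multiplier of finite norm, however small $m$ is. To see this, use the identity
(no sum over $a$)
\begin{align}
P_a^2=\frac2{\eta^2}-\frac{(1+\eta^4)^2}{\eta^2}
\big(U_a^+\otimes U_a^-+U_a^-\otimes U_a^+\big)+\frac{\eta^2}2A_a^2\otimes A_a^2 .
\end{align}
It gives $m^2+\Box=(m^2+20/\eta^2)(1-\mathcal T)$, where the norm of $\mathcal T$ is at most
\begin{align}
\frac{20\eta^{-2}(1+\eta^4)^2\theta^2+5\eta^2\theta^4}{m^2+20\eta^{-2}} .
\end{align}
At $\theta=1$ this is less than $1$ for small $\eta$. We fix such an $\eta$, and then fix
$\theta>1$ so that it is still less than $1$. By the binomial series, $C$ and $C^{1/2}$ have
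norm at most $c$. Since $\Sigma$ has norm at most $c\epsilon$, the multiplier $(1+C\Sigma)^{-1}$
has norm at most $2$ for small $\epsilon$.

Next we allow words that also contain the letters $X_a$. Set
\begin{align}
\beta=\frac{m^2}{2(40+m^2)},\qquad x_0=\lceil16/\beta\rceil,\qquad\rho=x_0+2,\qquad R=8\rho .
\end{align}
A nonempty word $w$ with $n$ letters $X_a$ and $b$ background letters has the weight
\begin{align}
\omega(w)=\frac{4\,\theta^bR^n}{(1+n)^2},
\label{weight}
\end{align}
and the empty word has weight $1$. A {\it monomial} $\mu=\tr w_1\cdots\tr w_r$ has the weight
$\omega(\mu)=\prod_k\omega(w_k)$. Its {\it degree} $n(\mu)$ is the total number of letters $X_a$,
and we write $\mathcal N\mu=n(\mu)\mu$. Formal series $f=\sum f_\mu\mu$ form a Banach space with
the norm $\nn f=\sum|f_\mu|\omega(\mu)$.
Let $\mathbb B$ be the set of {\it complex} matrices $X$ with $\|X_a\|\le\rho$. Since
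$(1+n)^2\le4^n$,
\begin{align}
|\mu(X)|\le\rho^{n(\mu)}\le2^{-n(\mu)}\omega(\mu)\qquad(X\in\mathbb B).
\label{eval}
\end{align}

\medskip\noindent
{\bf Lemma 1.} {\it If $\epsilon$ is small enough, depending only on $m$, the entire function
$\mathcal I$ has the following properties.

\noindent(a) On $\mathbb B$, $\mathcal I=e^{-N^2V}$, where the formal series $V$ is independent of
$A$ and $N$, has no term of degree $0$, and satisfies $\nn{\mathcal N^3V}\le1/10$.

\noindent(b) For $X\in\mathbb B$ and arbitrary Hermitian $Y$,
\begin{align}
|\mathcal I(X+Y)|\le|\mathcal I(X)|\,
\exp\Big[N\sum_a\Tr\Big(|Y_a|+\frac{1-\beta}2Y_a^2\Big)\Big].
\label{stab}
\end{align}}

\noindent{\it Proof.}
(a) The three terms in (\ref{W}) have degrees $2,3,4$, and norms at most $c\epsilon$,
$c\sqrt\lambda$ and $c\lambda$. Each operator $\mathcal K$ in (\ref{K}) is a sum of terms
$u\otimes v$ containing exactly one letter $X_a$. The sum of the norms of their coefficients,
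weighted by $\theta^b$, is at most $c\epsilon$. In particular $\|\mathcal K(X)\|\le1/2$ on
$\mathbb B$. Let $\TR$ be the trace of an operator on matrices, including spinor indices. Then
\begin{align}
V=W-N^{-2}\TR\log(1+\mathcal K_{gh})-\tfrac12N^{-2}\TR\log(1+\mathcal K_F).
\end{align}
Because $\TR(u\otimes v)=N^2\tr u\,\tr v$, the term $N^{-2}\TR\mathcal K^n$ has degree $n$ and
norm at most $(c\epsilon)^n$. Hence $\nn{\mathcal N^3V}\le c\epsilon$.

(b) Put $e=\sum_a\tr(|Y_a|+Y_a^2)$. From $\|u\otimes v\|_1=\|u\|_1\|v\|_1$ we get
$\|\mathcal K(Y)\|_1\le c\epsilon N^2e$. Using $|\det(1+T)|\le e^{\|T\|_1}$,
\begin{align}
|\det(1+\mathcal K(X)+\mathcal K(Y))|\le|\det(1+\mathcal K(X))|\,e^{c\epsilon N^2e}.
\end{align}
This controls the ghost determinant and the Pfaffian.

For $W$, write $\phi=z+y$, where $z$ and $y$ come from $X$ and $Y$. Then
$\|z_a\|\le c\sqrt\lambda$ and $y$ is Hermitian. By H\"older's inequality, the terms of
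$W(z+y)-W(z)$ with one or two factors of $y$ are bounded by $c\epsilon e$. The other terms are
\begin{align}
\frac1\lambda\tr\Big(\frac14H_{ab}H_{ab}+\frac12H_{ab}(L_{ab}+M_{ab})\Big),\qquad
M_{ab}=i[z_a,y_b]+i[y_a,z_b],
\end{align}
with $H=H(y)$ and $L=L(y)$ Hermitian. Completing the square, their real part is at least
\begin{align}
-\frac1{4\lambda}\sum_{a,b}\tr|L_{ab}+M_{ab}|^2
\ge-\frac1{4\lambda}\tr L_{ab}L_{ab}-c\epsilon e
\ge-\frac1{2\lambda}\tr y_a\Box y_a-c\epsilon e .
\end{align}
The last step uses (\ref{gf}). Finally
$\lambda^{-1}\tr y_a\Box y_a=\tr Y_a\Box CY_a\le(1-2\beta)\,Y\cdot Y$, because $\Box\le40$.
Taking $c\epsilon\le\beta/2$ gives (\ref{stab}). \hfill$\square$

\medskip
We now fix $\epsilon$ and put $\lambda_0=\epsilon^2$. In (\ref{stab}) the interaction may cancel
almost all of the Gaussian weight, as happens along the flat directions of the model. The fraction
$\beta$ that survives will be enough.

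\subsection{Integration over the fluctuations}
\label{sec:int}

\noindent
{\bf Lemma 2.} {\it There is a series $\Phi$ in the background letters alone, determined by $V$
and $N$, with $\nn\Phi\le1/5$ and
\begin{align}
\langle\mathcal I\rangle=e^{-N^2\Phi(A)}\Big(1+O\big(e^{-N^{2/3}/2}\big)\Big).
\label{lem2}
\end{align}
The constant in the error is absolute.}

\medskip\noindent{\it Proof.}
We construct a flow that makes the integrand Gaussian for small fluctuations, extend it to a
contour, and bound the rest of that contour.

\medskip\noindent{\it Step 1: the generator of the flow.}
Define the gradient by $df=\partial f\cdot dX$. The completeness relation for Hermitian matrices
gives $N^{-2}\,\mathrm{div}\,\partial=\mathcal C+N^{-2}\mathcal J$. Here $\mathcal C$ cuts a trace
and $\mathcal J$ joins two traces,
\begin{align}
\mathcal C:\ \tr(X_auX_av)\mapsto\tr u\,\tr v,\qquad
\mathcal J:\ \tr(X_au)\,\tr(X_av)\mapsto\tr(uv),
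\end{align}
summed over ordered pairs of occurrences of the same letter $X_a$. The product
$\partial V\cdot\partial f$ joins a trace in $V$ to a trace in $f$ by the same rule.

Consider a trace of degree $n$, and fix the first letter of the pair in a cut. The sum over the
second letter multiplies the weight by at most
\begin{align}
\frac4{R^2}\sum_{k=1}^{n-1}\frac{(1+n)^2}{k^2(n-k)^2}
=\frac{4(1+n)^2}{R^2n^2}\sum_{k=1}^{n-1}\Big(\frac1k+\frac1{n-k}\Big)^2\le\frac{60}{R^2}.
\end{align}
This is the purpose of the denominator in (\ref{weight}). Joining traces of degrees $n_1$ and $n_2$
multiplies the weight by at most
\begin{align}
\frac{(1+n_1)^2(1+n_2)^2}{4R^2(n_1+n_2-1)^2}\le\frac4{R^2}\min(n_1,n_2)^2 .
\end{align}
Therefore, for a monomial $\mu$ of degree $n$, the operator
$Q_t=\mathcal C+N^{-2}\mathcal J-t\,\partial V\cdot\partial$ with $0\le t\le1$ satisfies
\begin{align}
\nn{Q_t\mu}\le\frac{60+4n^3/N^2+4\nn{\mathcal N^3V}}{R^2}\;n\,\omega(\mu).
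\end{align}
Let $K=\lfloor N^{2/3}\rfloor$, and let $\Pi_0$, $\Pi$ and $\Pi_>$ project onto the degrees $n=0$,
$1\le n\le K$ and $n>K$. Since $R^2>136$, the operator $Q_t\mathcal N^{-1}\Pi$ has norm at most
$1/2$. We can thus define
\begin{align}
f_t=\sum_{k\ge0}(Q_t\mathcal N^{-1}\Pi)^kV,\qquad
\Omega_t=\mathcal N^{-1}\Pi f_t,\qquad
\Phi=\int_0^1\Pi_0f_t\,dt,
\label{Phi}
\end{align}
with $\nn{f_t}\le1/5$. From $f_t=V+Q_t\Omega_t$ we obtain
\begin{align}
V-(\mathcal N-Q_t)\Omega_t=\Pi_0f_t+\Pi_>f_t .
\label{linear}
\end{align}
By (\ref{eval}), $|\Pi_>f_t|\le2^{-K}$ on $\mathbb B$.

\medskip\noindent{\it Step 2: small fluctuations.}
On $\mathbb B$, a monomial of degree $n$ has $\|\partial_a\mu\|\le n\rho^{n-1}$. Its Hessian, as an
operator on the Hilbert space of matrices, has norm at most $n^2\rho^{n-2}$. By (\ref{eval}),
both $\|\partial_a\Omega_t\|$ and the norm of the Hessian of $\Omega_t$ are at most $1/5$.
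Hence the holomorphic flow
\begin{align}
\dot T_t=-\partial\Omega_t(T_t),\qquad T_0(X)=X,
\end{align}
stays in $\mathbb B$ for $0\le t\le1$ if $\|X_a\|\le\rho-1$. Write $T_1(X)=X+h(X)$. Then
$\|h_a\|\le1/5$, and the derivative satisfies $\|h'\|\le e^{1/5}-1<1/4$.
Since $X\cdot\partial=\mathcal N$, Liouville's formula gives
\begin{align}
\frac d{dt}\Big[\frac12T_t\cdot T_t+tV(T_t)-\frac1{N^2}\log\det T_t'\Big]
=\big[V-(\mathcal N-Q_t)\Omega_t\big](T_t).
\end{align}
Put $\mathcal H(X)=e^{-N^2X\cdot X/2}\mathcal I(X)$. Integrating over $t$ with (\ref{linear}),
we find
\begin{align}
\mathcal H(T_1(X))\det T_1'(X)=\exp\Big[-N^2\Big(\frac12X\cdot X+\Phi+\delta(X)\Big)\Big],
\qquad|\delta|\le2^{-K},
\label{trivial}
\end{align}
whenever $\|X_a\|\le\rho-1$.

\medskip\noindent{\it Step 3: the contour.}
Choose a smooth odd function $\sigma$ with $0\le\sigma'\le1$, $|\sigma|\le x_0+1$, and
$\sigma(x)=x$ for $|x|\le x_0$. For Hermitian $X$ define
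\begin{align}
\hat X_a=\sigma(X_a),\qquad Y=X-\hat X,\qquad \tilde T(X)=X+h(\hat X)=T_1(\hat X)+Y .
\end{align}
The shift $h(\hat X)$ and its derivative are bounded. By (\ref{stab}), the entire function
$\mathcal H$ has Gaussian decay, uniformly on the contours $X+\tau h(\hat X)$ with $0\le\tau\le1$.
Stokes' theorem therefore gives
\begin{align}
\int dX\,\mathcal H(X)=\int dX\,\mathcal H(\tilde T(X))\det\tilde T'(X).
\label{stokes}
\end{align}
Call an eigenvalue $x$ of one of the $X_a$ {\it large} if $|x|>x_0$. If there is no large
eigenvalue, the new integrand is (\ref{trivial}).

\medskip\noindent{\it Step 4: large fluctuations.}
Suppose that there are $k$ large eigenvalues in all. In the eigenbasis of $X_a$, the derivative
$\hat X'$ multiplies the $(i,j)$ entry by the divided difference of $\sigma$ at $x_i,x_j$.
This lies in $[0,1]$, and equals $1$ unless $x_i$ or $x_j$ is large. Thus
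$\|1-\hat X'\|_1\le2Nk$. From
\begin{align}
\tilde T'=(1+h')\big[1-(1+h')^{-1}h'(1-\hat X')\big]
\end{align}
we get $|\det\tilde T'(X)|\le e^{2Nk}|\det T_1'(\hat X)|$.
Next apply (\ref{stab}) at the point $T_1(\hat X)\in\mathbb B$, and (\ref{trivial}) at $\hat X$.
The Gaussian factors recombine through
$\frac12\hat X\cdot\hat X+\hat X\cdot Y+\frac12Y\cdot Y=\frac12X\cdot X$, and the remaining cross
term obeys $|h\cdot Y|\le\sum_a\tr|Y_a|$. Since $|x-\sigma(x)|\le|x|$, the result is
\begin{align}
|\mathcal H(\tilde T)\det\tilde T'|
\le|e^{-N^2\Phi}|\,e^{N^22^{-K}}\,e^{-N^2X\cdot X/2}\prod_x\varphi(x).
\label{large}
\end{align}
The product is over all eigenvalues of the ten matrices, $\varphi(x)=1$ for $|x|\le x_0$, and
\begin{align}
\varphi(x)=\exp\Big[N\Big(\frac{1-\beta}2x^2+2|x|+2\Big)\Big]\qquad(|x|>x_0).
\end{align}
The important feature of (\ref{large}) is that it contains the same factor $e^{-N^2\Phi}$ as
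(\ref{trivial}), so that no lower bound on an oscillatory integral is needed.

For one Gaussian matrix, the orthonormal Hermite functions $\psi_i$ give
$\langle\prod_x\varphi(x)\rangle=\det(1+G)$, where $G_{ij}=\int(\varphi-1)\psi_i\psi_j$ is a
nonnegative $N\times N$ matrix. This is at most
$e^{\Tr G}=\exp\langle\sum_x(\varphi(x)-1)\rangle$.
We use the bound $\langle\Tr e^{tX_1}\rangle\le Ne^{2t+t^2/2N}$ for $t\ge0$ \cite{HT}.
With $t=N(j-2)$, it shows that the mean number of eigenvalues with $|x|\ge j$ is at most
$2Ne^{-N(j-2)^2/2}$. For integers $j\ge x_0\ge16/\beta$,
\begin{align}
\frac{1-\beta}2(j+1)^2+2(j+1)+2-\frac12(j-2)^2\le-\frac\beta2j^2+5j+\frac52\le-2j .
\end{align}
Hence $\Tr G\le2N\sum_{j\ge x_0}e^{-2Nj}\le e^{-N}$. For ten independent matrices,
$\langle\prod\varphi\rangle-1=O(e^{-N})$. Where there is a large eigenvalue, we have
$1\le\prod\varphi\le2(\prod\varphi-1)$. So the Gaussian probability of that region and the
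average of $\prod\varphi$ restricted to it are both $O(e^{-N})$.
Equations (\ref{trivial}), (\ref{stokes}) and (\ref{large}) now give
$e^{N^2\Phi}\langle\mathcal I\rangle=1+O(N^22^{-K})+O(e^{-N})$, which implies (\ref{lem2}).
\hfill$\square$

\medskip
The series $\Phi$ contains ordinary perturbation theory. Replace $V(X)$ by $V(uX)$. The coefficient
of $u^n$ in $f_t$ has degree at most $n$, so $\Pi_>f_t=O(u^{K+1})$. By integration by parts,
$(\mathcal N-Q_t)\Omega_t$ has zero mean in the weight $e^{-N^2(X\cdot X/2+tV)}$, order by order
in $u$. Then (\ref{linear}) shows that $N^2\Phi$ agrees with the connected diagrams up to $K/2$
bosonic propagators.

The classical action is $N^2\tr F_{ab}F_{ab}/4\lambda$, and $\TR\log(1+C\Sigma)$ is $N^2$ times a
double-trace series of finite norm. Adding these contributions to $\Phi$, we arrive at
\begin{align}
Z[A]=\exp\Big[-N^2\sum_\mu g_\mu\,\mu(A)\Big]\Big(1+O\big(e^{-N^{2/3}/2}\big)\Big),\qquad
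\sum_\mu|g_\mu|\,4^{r(\mu)}\theta^{|\mu|}\le c_\lambda .
\label{traces}
\end{align}
Here $\mu$ is a product of $r(\mu)$ traces of nonempty background words of total length $|\mu|$.
The numbers $g_\mu$ do not depend on $A$, and $c_\lambda$ depends only on $m$ and $\lambda$.

\subsection{Factorization}
\label{sec:fact}
We return to the background (\ref{bg}). By (\ref{almost}), the formula (\ref{traces}) applies for
small $\ell$. From now on constants may also depend on $\lambda$, $J$ and the background, but not on
$N$, $\ell$ or the words.

Let $\xi_\alpha$ be the symbol of $i\ell\nabla_\alpha$. For a background word $w$, let $w(\xi)$ be
its value when $A_a$ is replaced by the number $\xi_a\chi(|\xi|^2)^2$ for $a\le D$ and by $0$ for
$a>D$. Let $w^0$ be its value at $A=0$. Both have modulus at most $1$. The following lemma is proved
in appendix A.

\medskip\noindent
{\bf Lemma 3.} {\it There are local actions $s_i$ with orders $d_i$ as described in section
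\ref{sec:bfm}, and numbers $a_i(w)$ independent of the background, such that
\begin{align}
\tr w=w^0+\sum_{d_i<J}\ell^{d_i}a_i(w)\,\hat s_i+O\big(|w|^c\ell^J\big),\qquad
\hat s_i=\frac{s_i}{N\ell^q}.
\label{local}
\end{align}
Each $a_i(w)$ grows at most polynomially in $|w|$, and
\begin{align}
a_0(w)\,s_0=\frac{\mathrm{vol}(E)}{(2\pi)^q}\int_{|\xi|\le1}d^q\xi\,\big(w(\xi)-w^0\big).
\label{a0}
\end{align}}

By (\ref{weyl}) and $N\ge N_\ell$, each $\hat s_i$ is bounded, and the filling fraction
\begin{align}
v=\frac{|B^q|\,\mathrm{vol}(E)}{(2\pi\ell)^qN}
\label{v}
\end{align}
is at most $3/2$ for small $\ell$. Thus $|w^0|+|a_0(w)\hat s_0|\le1+2v\le4$.

Take a monomial $\mu=\tr w_1\cdots\tr w_r$ and write $\tr w_k=y_k+e_k$, with
$y_k=w_k^0+a_0(w_k)\hat s_0$. Then $|y_k|\le4$, $|\tr w_k|\le1$ and $e_k=O(|\mu|^c\ell)$.
Expand the product from left to right, and stop expanding a term once it contains $J$ factors
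$e_k$. There are at most $r^J$ stopped terms, each of size $O(4^r|\mu|^c\ell^J)$. There are at
most $(r+1)^J$ other terms, and each has fewer than $J$ factors $e_k$. We insert (\ref{local}) for
these factors and discard the orders $\ell^J$ and higher, which obey the same bound.
Since $r\le|\mu|$, this shows that
\begin{align}
\mu(A)=\big[\text{polynomial in the }\ell^{d_i}\hat s_i\text{ of total order less than }J\big]
+O\big(4^r|\mu|^c\ell^J\big).
\label{mono}
\end{align}
The absolute values of the terms of the polynomial add up to $O(4^r|\mu|^c)$.

Now $|\mu|^c=O(\theta^{|\mu|})$. By the second relation in (\ref{traces}), we may multiply
(\ref{mono}) by $g_\mu$, sum over $\mu$ and rearrange the sum. The terms without any $\hat s_i$
add up to $\sum g_\mu\mu(0)$ and cancel against $Z[0]$. The others define the $c_{i_1\cdots i_r}$
as absolutely convergent sums of $g_\mu$ times products of the $w^0$ and $a_i(w)$. These are
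independent of the background, $\ell$ and $J$, and are bounded uniformly in $N$. Finally
$e^{-N^{2/3}/2}=O(\ell^J)$ by (\ref{weyl}). This proves the theorem. \hfill$\square$

\section{Conclusion and discussion}
We have shown that the multi-local form found diagrammatically in \cite{AKT} is a property of the
exact fluctuation integral at weak coupling. Two estimates combine to give it. The integral
depends on a word in the background with a weight that decreases exponentially in its length,
whereas the error in the local expansion of its trace grows only as a power of the length.

The theorem implies that two backgrounds with equal $s_i$ have equal matrix integrals to all orders
in $\ell$. For example, let $\tilde{\mathcal M}$ be a connected $k$-sheeted cover of $\mathcal M$,
with the metric, spin structure and fields pulled back. Let $k\mathcal M$ be the union of $k$
separate copies. For a common $N$ bounded by a power of $1/\ell$,
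\begin{align}
Z[\tilde{\mathcal M}]/Z[k\mathcal M]=1+O(\ell^J)\qquad\text{for every }J,
\end{align}
although only the second background has a block for each copy. In the same way, $Z$ is independent
of the spin structure to this accuracy. This is a precise sense in which the fluctuations act as
Coleman's wormholes do: the interaction between two regions does not depend on whether they belong
to the same universe. At any given order in $\ell$, the effective action is an analytic function
of finitely many $s_i$, which is the starting point of the arguments in \cite{Coleman,KO,HaKK}.

Several questions remain open. We have not treated the Lorentzian model, fermionic backgrounds or
strong coupling. The threshold $\lambda_0$ that we obtain is small and tends to zero with $m$.
The infrared cutoff breaks supersymmetry and BRST symmetry, and we make no claim about the limit
$m\to0$, where massless modes are expected to produce non-local terms. The coefficients depend on
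the cutoffs, as in any Wilsonian action, and the expansion in $\ell$ is asymptotic. Lastly, whether
the couplings seen in one universe are fixed dynamically is a question about the integral over
backgrounds, which we have not performed.

\appendix
\section{Locality of the traces}
Here we prove Lemma 3. The point that needs care is the dependence on the length of the word.

We use the semiclassical calculus on the closed manifold $E$ \cite{DS,Zworski}. Fix a quantization
$\Op$ built from a finite atlas, with $\Op(1)=1$. Consider smooth symbols on $T^*E$ that are
constant for $|\xi|\ge1$, and let $|p|_k$ be the $C^k$ norm. The following facts are standard.
\begin{itemize}
\item[(i)] $\|\Op(p)\|\le c|p|_k$ for some $k$. If $p$ vanishes for $|\xi|\ge1$, then
$\Tr\Op(p)=(2\pi\ell)^{-q}\int p$.
\item[(ii)] $\Op(p)\Op(p')=\sum_{j<J}\ell^j\Op(b_j(p,p'))+\mathcal R$, where $b_0(p,p')=pp'$ and
the $b_j$ are bidifferential operators. For some $k=k(J)$, both $\|\mathcal R\|$ and
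$\ell^q\|\mathcal R\|_1$ are at most $c\ell^J|p|_k|p'|_k$.
\item[(iii)] The operator $\chi(\ell^2\Delta)$, and its products with polynomials in the
$i\ell\nabla_\alpha$ with smooth coefficients, have expansions $\sum_j\ell^j\Op(p_j)$ with
remainders of the same orders. The $p_j$ vanish for $|\xi|\ge1$. In any chart, each term in the
symbol of $\chi(\ell^2\Delta)$ is a finite sum of derivatives $\chi^{(k)}(|\xi|^2)$ times universal
polynomials in the derivatives of the symbol of $\ell^2\Delta$.
\end{itemize}
It follows that each letter (\ref{letters}) has such an expansion, with a leading symbol of modulus
at most $1$. The leading symbol of $F_{ab}$ vanishes, which gives (\ref{almost}). The trace of
$w-w^0$ is the same on $\mathbb C^N$ as on $L^2(E)$.

\medskip\noindent{\it Dependence on the length.}
Let $w_n$ consist of the first $n$ letters of $w$, and let $p^{(n)}=\sum_{j<J}\ell^jp_j^{(n)}$ be
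its symbol, computed recursively from (ii). If $p$ is the leading symbol of the next letter,
\begin{align}
p_j^{(n+1)}=p\,p_j^{(n)}+\big(\text{differential operators acting on }p_{j'}^{(n)},\ j'<j\big).
\end{align}
Only finitely many such operators occur. Differentiate this relation $k$ times. The $k$-th
derivatives of $p_j^{(n)}$ are multiplied by $p$, and $|p|\le1$. Every other term involves fewer
derivatives of $p_j^{(n)}$ or a smaller $j$. Induction on $j$, and on $k$ for each $j$, shows that
$|p_j^{(n)}|_k$ grows at most polynomially in $n$.

By (i)--(iii), the error made when the $(n+1)$-st letter is absorbed into the symbol has trace norm
$O(n^c\ell^{J-q})$. The later letters have operator norm at most $1$, so these errors at worst add.
Hence
\begin{align}
\Tr(w-w^0)=\ell^{-q}\Big[\sum_{j<J}\ell^jI_j(w)+O\big(|w|^c\ell^J\big)\Big],
\label{Ij}
\end{align}
where, for each background, $I_j(w)$ grows at most polynomially in $|w|$. The leading symbol of
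$w$ is $w(\xi)$, so $I_0(w)$ is the right-hand side of (\ref{a0}).

\medskip\noindent{\it The coefficients are local actions.}
We adapt the usual invariance argument for heat coefficients \cite{Gilkey}. For fixed $w$, the
kernel of $w-w^0$ on the diagonal has an expansion in $\ell$, and $I_j(w)$ is the integral of its
$j$-th coefficient over $E$. This coefficient can be computed in any chart, by integrating the
local symbol over $\xi$.

At a point $o\in E$ take the coordinates $z\mapsto\exp(z^\alpha\nabla_\alpha)\,o$. The Taylor series
of a function $f$ is then $\sum_k(z^\alpha\nabla_\alpha)^kf(o)/k!$. By (\ref{structure}), the
coframe $\vartheta^\gamma_\beta dz^\beta$ dual to $\nabla_\gamma$ satisfies
\begin{align}
\Big(1+z^\alpha\frac\partial{\partial z^\alpha}\Big)\vartheta^\gamma_\beta
=\delta^\gamma_\beta-z^\alpha t_{\alpha\delta}^{\ \ \gamma}\vartheta^\delta_\beta .
\end{align}
So the frame is $\partial/\partial z^\alpha$ at $z=0$, and its Taylor coefficients are universal
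polynomials in $t_{\alpha\beta}^{\ \ \gamma}$ and its frame derivatives. Horizontal derivatives of
tensor components are covariant derivatives, and vertical derivatives act algebraically.

By (ii) and (iii), the order $\ell^j$ of the symbol at $z=0$ is a polynomial in the Taylor
coefficients of the frame and of the fields $b$, multiplied by universal compactly supported
functions of $\xi$. Give weight $k$ to the coefficients of $z^k$ in the frame, and weight $k+1$ to
those in $b$. Rescaling $z$ and $\ell$ together shows that this polynomial is homogeneous of weight
$j$. There are finitely many monomials of weight $j$, and their list does not depend on $w$.
The integral over the fiber projects each of them onto a scalar. Thus $I_j(w)$ belongs to a
finite-dimensional space $\mathcal L_j$ of local actions that is independent of $w$, and
$\mathcal L_0$ is spanned by the volume.

Choose a basis of each $\mathcal L_j$, list these bases as the $s_i$, and put $d_i=j$. Then
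$I_j(w)=\sum_{d_i=j}a_i(w)s_i$ with universal $a_i(w)$. A basis is linearly independent as a set of
functions of the background. Each $a_i(w)$ is therefore a fixed linear combination of the values of
$I_j(w)$ on finitely many backgrounds, and so grows at most polynomially in $|w|$.
Dividing (\ref{Ij}) by $N$ gives (\ref{local}). \hfill$\square$

\section{Example of factorization}
We compute the terms of (\ref{main}) that involve only the volume, to first order in $\lambda$ and
leading order in $1/N$. This shows that the products do occur. The series (\ref{Phi}) is even and
analytic in $\sqrt\lambda$ for $|\lambda|<\lambda_0$, with a uniformly bounded norm, so the
correction to first order is $O(\lambda^2)$ uniformly in $N$.

At order $\ell^0$, words containing $F_{ab}$ do not contribute, and the classical and one-loop
terms vanish. By (\ref{a0}), the other traces are those of commuting matrices whose joint
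eigenvalues $p$ have the distribution
\begin{align}
\nu=(1-v)\,\delta_0+v\,\nu_1 .
\end{align}
Here $v\propto s_0$ is given by (\ref{v}), and $\nu_1$ is the distribution of
$(\xi_a\chi(|\xi|^2)^2)_{a\le D}$ for $\xi$ uniform in the unit ball. Put $p_{ij}=p_i-p_j$ and
$C_{ij}=(m^2+p_{ij}^2)^{-1}$. By the remark after Lemma 2, we may use the two-loop diagrams.

The tadpoles from the cubic vertex, the ghost and the fermion are proportional to
$\sum_jC_{ij}p_{ij}$, with coefficients $18$, $-2$ and $-16$. They cancel. The planar contraction of
the quartic vertex contributes $\frac12\cdot10\cdot9\,\lambda\,C_{12}C_{23}$ to $\Gamma/N^2$.
The three sunset diagrams contribute $\lambda C_{12}C_{23}C_{31}$ times
\begin{align}
-\frac92\big(p_{12}^2+p_{23}^2+p_{31}^2\big),\qquad p_{12}\cdot p_{32},\qquad
-64\,p_{12}\cdot p_{32},
\end{align}
for the boson, the ghost and the fermion respectively. Each $p_i$ is integrated with $\nu$, so by
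symmetry their sum can be replaced by $(-\frac{27}2+\frac12-32)p_{31}^2=-45p_{31}^2$.
Since $1-p_{31}^2C_{31}=m^2C_{31}$, the order $\ell^0$ of $\Gamma/N^2$ is
\begin{align}
45\lambda m^2\Big[\int d\nu(p_1)\,d\nu(p_2)\,d\nu(p_3)\,C_{12}C_{23}C_{31}-\frac1{m^6}\Big]
+O(\lambda^2+\lambda N^{-2}).
\end{align}
The bracket is a cubic polynomial in the volume. The distribution $\nu_1$ has no atoms, so $m^6$
times the bracket tends to $(1-v)^3-1$ as $m\to0$. Therefore the coefficients of $s_0$, $s_0^2$ and
$s_0^3$ are all nonzero when $m$ is small, $\lambda$ is sufficiently small and $N$ is large.

\end{document}
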